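\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cop}[1]{\mathsf{c}\left(#1\right)}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{The cop number of outerstring graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An \emph{outerstring graph} is the intersection graph of a set of curves in a half-plane, each having one endpoint on the boundary line. The \emph{cop number} of a graph is the least number of cops that can capture the robber in the game of Cops and Robber. Gaven\v{c}iak, Gordinowicz, Jel\'inek, Klav\'ik and Kratochv\'il proved that the maximum cop number of a connected outerstring graph is three or four, and left the exact value open.

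We show that it is four. First, we reduce the construction of outerstring graphs with large cop number to a local condition on a family of connected sets in a plane graph. Then we give an explicit family of $66$ sets in a cylindrical grid that satisfies this condition for three cops. In the resulting graphs, the closed neighbourhood of a vertex is never dominated by three other vertices.

\medskip\noindent\textbf{Keywords: Cops and Robber, Cop number, Outerstring graphs, String graphs, Geometric intersection graphs}
\end{abstract}

\section{Introduction}

A geometric representation of a graph often limits the number of pursuers needed to catch an evader on it. The best known example is the theorem of Aigner and Fromme~\cite{AF84} that three cops suffice on every connected planar graph, which is optimal. Constant bounds have since been found for many classes of intersection graphs in the plane, but for several of these classes the optimal constant is unknown. In this paper, we determine it for outerstring graphs.

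\smallskip\noindent\textbf{The game of Cops and Robber.}
The game is played with full information on a finite connected graph $G$. First $k$ cops choose vertices, not necessarily distinct, and then the robber chooses a vertex. After that the two sides take turns, beginning with the cops. On a turn, every member of the moving side either stays put or moves to an adjacent vertex. The cops win if one of them ever occupies the same vertex as the robber. The \emph{cop number} $\cop{G}$ is the least $k$ for which the cops have a winning strategy. The game with one cop is due to Quilliot~\cite{Q83} and to Nowakowski and Winkler~\cite{NW83}, and the cop number was introduced in~\cite{AF84}. The \emph{maximum cop number} of a graph class is the supremum of $\cop{G}$ over its connected members.

\smallskip\noindent\textbf{String graphs.}
A \emph{string graph} is the intersection graph of a set of simple curves in the plane. Gaven\v{c}iak et al.~\cite{GGJKK18} showed that the maximum cop number of string graphs lies between $3$ and $15$. Das and Gahlawat~\cite{DG25} lowered the upper bound to $13$. Durocher, Kryven and L\"offler~\cite{DKL24} raised the lower bound to $4$ by constructing a string graph with girth five and minimum degree four. For the subclass of unit disk graphs, Beveridge et al.~\cite{BDFM12} proved an upper bound of $9$.

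\smallskip\noindent\textbf{Outerstring graphs.}
A string graph is an \emph{outerstring graph} if its curves can be chosen in a closed half-plane so that each of them meets the boundary line in exactly one point, which is an endpoint of the curve~\cite{K91}. The class contains the circle graphs, the circular arc graphs and, more generally, the \emph{interval filament} graphs. Gaven\v{c}iak et al.~\cite{GGJKK18} proved that the maximum cop number of interval filament graphs is exactly two. For outerstring graphs they obtained the following bound.

\begin{proposition}[{\cite[Theorem 1.1(ii)]{GGJKK18}}]\label{prp:upper}
Every connected outerstring graph has cop number at most $4$.
\end{proposition}

In their strategy, two cops hold a pair of crossing curves that encloses the robber, while the other two look for a smaller such pair. They also showed that the $3\times 5$ toroidal grid is an outerstring graph with cop number three. This left open whether the fourth cop is ever needed. To our knowledge, neither bound has been improved since.

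\subsection*{Our contributions}

We prove that Proposition~\ref{prp:upper} is tight.

\begin{theorem}\label{thm:main}
There are infinitely many connected outerstring graphs with cop number $4$. Hence the maximum cop number of outerstring graphs is exactly $4$.
\end{theorem}

Our graphs are large, but they come from a small combinatorial object. A \emph{host} is a finite graph drawn without crossings in a closed disk, so that the drawing meets the boundary circle only in vertices. These vertices are the \emph{ground vertices}. A \emph{region} is a set of vertices of the host that induces a connected subgraph and contains a ground vertex.

Two regions \emph{meet} if they have a common vertex. In particular, every region meets itself. Two regions \emph{touch} if they are disjoint and some edge of the host joins them. For a family $\RR$ of regions of one host and for $X\in\RR$, let $\NN[X]$ be the set of members of $\RR$ that meet or touch $X$. The family is \emph{connected} if the graph on $\RR$ with these closed neighbourhoods is connected.

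\begin{definition}\label{def:evasive}
Let $k\geq 1$. A non-empty family $\RR$ of regions is \emph{$k$-evasive} if, for every $X\in\RR$ and every $\CC\subseteq\RR$ with $|\CC|\leq k$, some member of $\NN[X]$ meets no member of $\CC$.
\end{definition}

One should think of $X$ as the position of the robber and of $\CC$ as the positions of the cops. Note that $X$ may belong to $\CC$. Theorem~\ref{thm:main} is a consequence of the next two statements.

\begin{theorem}\label{thm:transfer}
If some host has a connected $k$-evasive family of regions, then there are infinitely many connected outerstring graphs with cop number at least $k+1$.
\end{theorem}

\begin{theorem}\label{thm:family}
Some host has a connected $3$-evasive family of regions.
\end{theorem}

The proof of Theorem~\ref{thm:transfer} combines known ideas. We replace each region by a clique and choose freely the edges between cliques whose regions touch. The freedom to prescribe edges between cliques of a string graph was used by Pach and T\'oth~\cite{PT06} to count string graphs, and later in~\cite{JU17,PRY20}. We choose these edges using a parabola over a finite field, a version of the Sidon set of Erd\H{o}s and Tur\'an~\cite{ET41}. Such sets were applied to cop numbers in~\cite{BHT21}. The robber then needs to look only one move ahead, as in the lower bounds of~\cite{AF84,DKL24,GGJKK18}.

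The main new ingredient is the family in Theorem~\ref{thm:family}. It starts from a cycle of small regions along the boundary of the disk. Long regions pass over this cycle and offer the robber a third way out. Each long region has to reach the boundary, so it meets the cycle somewhere, and a cop on the long region blocks the cycle at that place. On both sides of each such place we put a gadget in which the robber can turn around. A gadget needs long regions of its own, and these reach the boundary at the \emph{other} places where the cycle can be blocked. With three such places the construction closes up.

\medskip\noindent\textbf{Organisation.}
Section~\ref{sec:prelim} contains the strategy of the robber and a representation lemma. We prove Theorem~\ref{thm:transfer} in Section~\ref{sec:transfer}. In Section~\ref{sec:family}, we prove Theorem~\ref{thm:family} and deduce Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} lists some questions.

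\section{Definitions and preliminary observations}\label{sec:prelim}

All graphs are finite and simple. For a vertex $v$ of a graph $G$, the set $N[v]$ consists of $v$ and its neighbours. For $C\subseteq V(G)$, we write $N[C]=\bigcup_{v\in C}N[v]$. The following observation is standard.

\begin{observation}\label{obs:robber}
Let $G$ be a connected graph with more than $k$ vertices. Suppose that $N[v]\not\subseteq N[C]$ for every set $C$ of at most $k$ vertices and every vertex $v\notin C$. Then $\cop{G}\geq k+1$.
\end{observation}

\begin{proof}
Consider a game with at most $k$ cops, and let $C$ denote the set of vertices that they currently occupy. We show that the robber can end each of his turns outside $N[C]$. At the start, he picks any $v\notin C$ and places himself on a vertex of $N[v]\setminus N[C]$. If he ends a turn on a vertex $v$ outside $N[C]$, then no cop can reach $v$ in the next move. So $v\notin C$ after that move, and he can go to a vertex of $N[v]\setminus N[C]$.
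\end{proof}

It is well known that string graphs are the intersection graphs of connected subgraphs of planar graphs (see for example~\cite{L17}). We need one direction of the grounded version, and we include its proof.

\begin{lemma}\label{lem:curves}
Let $G$ be a graph and $H$ a host. Suppose that each $v\in V(G)$ is assigned a region $R_v$ of $H$, so that distinct vertices $u,v$ are adjacent if and only if $R_u$ meets $R_v$. Then $G$ is an outerstring graph.
\end{lemma}

\begin{proof}
Let $D$ be the disk containing $H$. We thicken the drawing inside $D$. Each vertex $x$ becomes a small closed disk $B_x$, or a half-disk resting on the boundary of $D$ if $x$ is a ground vertex. Each edge $xy$ becomes a thin closed strip attached to $B_x$ and $B_y$. The sets $B_x$ are pairwise disjoint, the strips are pairwise disjoint, and the strip of $xy$ avoids $B_z$ for $z\notin\{x,y\}$. Fix a point $p_x$ in the interior of each $B_x$.

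For $v\in V(G)$, choose a spanning tree of $H[R_v]$, and let $D_v$ be the union of the thickened vertices and edges of this tree. Then $D_v$ is homeomorphic to a closed disk. Since $R_v$ has a ground vertex, the boundary of $D_v$ contains an arc of the boundary of $D$. Hence there is a simple curve $\gamma_v$ that starts on this arc, otherwise lies in the interior of $D_v$, and passes through the finitely many points $p_x$ with $x\in R_v$. We choose the starting points to be distinct.

If $R_u$ and $R_v$ share a vertex $x$, then $\gamma_u$ and $\gamma_v$ share the point $p_x$. Otherwise $D_u$ and $D_v$ are disjoint, and so are $\gamma_u$ and $\gamma_v$. Thus $G$ is the intersection graph of the curves. Finally, delete from $D$ a boundary point that lies on no curve, and map the rest homeomorphically onto a closed half-plane.
\end{proof}

\section{Proof of Theorem~\ref{thm:transfer}}\label{sec:transfer}

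Throughout this section, $\RR$ is a connected $k$-evasive family of regions of a host $H$. Let $m$ be the number of unordered pairs of members of $\RR$ that touch. Fix an odd prime $p\geq (k+1)(m+1)$, and let
\[
S=\{(a,a^2)\colon a\in\ZZ_p\}\subseteq\ZZ_p^2 .
\]

\begin{observation}\label{obs:sidon}
For every non-zero $\delta\in\ZZ_p^2$, there is at most one ordered pair $(s,s')$ of elements of $S$ with $s-s'=\delta$.
\end{observation}

\begin{proof}
Suppose that $\delta=(a-b,a^2-b^2)$. As $\delta\neq 0$, we have $a\neq b$. So $\delta$ determines both $a-b$ and $a+b=(a^2-b^2)/(a-b)$. Since $p$ is odd, it determines $a$ and $b$.
\end{proof}

Since $|S|=p\geq (k+1)m$, we can assign to each touching pair $\{X,Y\}$ a set $S_{XY}=S_{YX}\subseteq S$ of size $k+1$, so that different pairs receive disjoint sets. For $X\in\RR$, let $V_X=\{X\}\times\ZZ_p^2$. We define a graph $G_p$ with vertex set $\bigcup_{X\in\RR}V_X$. Two distinct vertices $(X,\alpha)$ and $(Y,\beta)$ are adjacent exactly when
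\begin{enumerate}[label=(\roman*)]
\item\label{it:meet} $X$ meets $Y$, or
\item\label{it:touch} $X$ touches $Y$ and $\alpha+\beta\in S_{XY}$.
\end{enumerate}

\begin{lemma}\label{lem:outer}
The graph $G_p$ is a connected outerstring graph.
\end{lemma}

\begin{proof}
Each set $V_X$ is a clique, and there is an edge between $V_X$ and $V_Y$ whenever the distinct regions $X$ and $Y$ meet or touch. As $\RR$ is connected, so is $G_p$.

Let $e$ be an edge of type~\ref{it:touch}, with one end in $V_X$ and the other in $V_Y$. Choose an edge $xy$ of $H$ with $x\in X$ and $y\in Y$. Add to $H$ a new vertex $w_e$ adjacent to $x$ and $y$, and draw the path $x\,w_e\,y$ alongside $xy$. Doing this for all edges of type~\ref{it:touch} creates no crossing, so it gives a host $H'$.

For $v\in V_X$, let $R_v$ consist of $X$ and of the vertices $w_e$ for all edges $e$ of type~\ref{it:touch} incident with $v$. Each of these vertices has a neighbour in $X$, so $R_v$ is a region of $H'$. Now let $u\in V_X$ and $v\in V_Y$ be distinct. The sets $R_u$ and $R_v$ share a vertex of $H$ exactly when $X$ meets $Y$. They share a new vertex exactly when $uv$ is an edge of type~\ref{it:touch}. Hence Lemma~\ref{lem:curves} applies.
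\end{proof}

The next lemma says that a cop controls little of $V_Y$ unless his region meets $Y$.

\begin{lemma}\label{lem:codegree}
Let $X,Y\in\RR$ be regions that do not meet, and let $v\in V_X$.
\begin{enumerate}[label=(\alph*)]
\item\label{it:degree} The vertex $v$ has exactly $k+1$ neighbours in $V_Y$ if $X$ touches $Y$, and none otherwise.
\item\label{it:codegree} If $X'\in\RR$ does not meet $Y$ and $v'\in V_{X'}\setminus\{v\}$, then $v$ and $v'$ have at most one common neighbour in $V_Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~\ref{it:degree} is immediate from the definition of $G_p$. For~\ref{it:codegree}, write $v=(X,\alpha)$ and $v'=(X',\alpha')$, and let $(Y,\beta)$ be a common neighbour. Then both $X$ and $X'$ touch $Y$, and
\[
s=\alpha+\beta\in S_{XY},\qquad s'=\alpha'+\beta\in S_{X'Y}.
\]
If $\alpha=\alpha'$, then $X\neq X'$ and $s=s'$. This is impossible, because $S_{XY}$ and $S_{X'Y}$ are then disjoint. So $s-s'=\alpha-\alpha'$ is non-zero. By Observation~\ref{obs:sidon}, the element $s$ is determined by $v$ and $v'$, and hence so is $\beta=s-\alpha$.
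\end{proof}

\begin{lemma}\label{lem:escape}
Let $C$ be a set of at most $k$ vertices of $G_p$, and let $v$ be a vertex not in $C$. Then $N[v]\not\subseteq N[C]$.
\end{lemma}

\begin{proof}
Let $v\in V_X$, and let $\CC=\{X'\in\RR\colon V_{X'}\cap C\neq\emptyset\}$. Since $\RR$ is $k$-evasive, some $Y\in\NN[X]$ meets no member of $\CC$. In particular $Y\notin\CC$, so $C\cap V_Y=\emptyset$.

First suppose that $Y$ meets $X$. Then $V_Y\subseteq N[v]$. By Lemma~\ref{lem:codegree}\ref{it:degree}, applied to each vertex of $C$, we have $|N[C]\cap V_Y|\leq k(k+1)<p^2=|V_Y|$.

Now suppose that $Y$ touches $X$. By Lemma~\ref{lem:codegree}, the vertex $v$ has $k+1$ neighbours in $V_Y$, and each vertex of $C$ is adjacent to at most one of them.

In both cases, $V_Y$ contains a vertex of $N[v]\setminus N[C]$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:transfer}:}
By Lemma~\ref{lem:outer}, $G_p$ is a connected outerstring graph. It has $p^2|\RR|>k$ vertices, so Lemma~\ref{lem:escape} and Observation~\ref{obs:robber} give $\cop{G_p}\geq k+1$. Different primes $p$ give graphs of different orders.\qed

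\section{Proof of Theorem~\ref{thm:family}}\label{sec:family}

\subsection{The construction}

The host is a cylindrical grid with vertex set $\ZZ_{42}\times\{0,1,2,3\}$. The vertex $(i,h)$ lies in \emph{column} $i$ and \emph{row} $h$. It is adjacent to $(i\pm1,h)$, and to $(i,h\pm1)$ whenever these exist. We draw the rows as nested cycles, with the vertices of row $0$ on the boundary of the disk. Thus the ground vertices are those of row $0$.

We call an integer, or a column, \emph{open} if it is congruent to $0$, $5$, $6$, $7$, $8$ or $9$ modulo $14$. This set of residues is closed under negation. The other columns form six blocks of four consecutive columns, and we place one gadget on each block.

Let $a\in\{0,14,28\}$ and $\varepsilon\in\{+1,-1\}$. To describe the \emph{gadget} $\Gamma(a,\varepsilon)$, we use the local coordinates
\[
[i,h]=(a+\varepsilon i,\,h),\qquad -14\leq i\leq 14 .
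\]
These $29$ values of $i$ give distinct columns, and the column of $[i,h]$ is open if and only if $i$ is open. For $-14\leq \ell\leq r\leq 14$, let
\[
B(\ell,r)=\{[i,3]\colon \ell\leq i\leq r\}\ \cup\ \{[i,h]\colon \ell\leq i\leq r,\ i\text{ is open},\ h\in\{1,2\}\}.
\]
So $B(\ell,r)$ is a path in row $3$ with a tooth reaching down to row $1$ in every open column. The gadget consists of the following ten sets (see Figure~\ref{fig:gadget}):
\begin{align*}
Y_1&=\{[2,0]\}, & Y_2&=\{[3,0]\},\\
A_1&=\{[-1,0],[0,0],[1,0]\}, & A_2&=\{[4,0],[5,0]\},\\
Z_1&=\{[1,0],[1,1],[1,2],[2,2]\}, & Z_2&=\{[4,0],[4,1],[4,2],[3,2]\},\\
T_1&=B(-14,2)\cup\{[-14,0]\}, & T_2&=B(3,14)\cup\{[14,0]\},\\
U_1&=T_1\cup\{[2,2],[2,1],[3,1]\}, & U_2&=T_2\cup\{[3,2],[3,1],[2,1]\}.
\end{align*}
Each of them is connected and has a vertex in row $0$, so it is a region. For $T_j$ and $U_j$, this uses that $-14$ and $14$ are open. The gadgets $\Gamma(a,+1)$ and $\Gamma(a,-1)$ have the same region $A_1$.

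Let $\RR$ consist of the regions of the six gadgets, together with the nine sets $\{(i,0)\}$ with $i\equiv 6,7,8\pmod{14}$. It has $6\cdot 10-3+9=66$ members. We call a member of $\RR$ a \emph{singleton} if it has exactly one vertex. The singletons are the regions $Y_j$ and the nine sets just added.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.05,line cap=round,line join=round]
\draw[gray!35] (-2.4,0) grid (8.4,3);
\foreach \i in {-2,...,8} {\node[gray] at (\i,-0.95) {\scriptsize $\i$};}
\foreach \h in {0,...,3} {\node[gray] at (-3.1,\h) {\scriptsize $\h$};}
% A_1 and A_2
\draw[line width=7pt,gray!60] (-1,0)--(1,0);
\draw[line width=7pt,gray!60] (4,0)--(5,0);
\node at (0,-0.45) {$A_1$};
\node at (4.5,-0.45) {$A_2$};
% singletons
\foreach \i in {-2,2,3,6,7,8} {\filldraw[fill=white,thick] (\i,0) circle (3.5pt);}
\node at (2,-0.45) {$Y_1$};
\node at (3,-0.45) {$Y_2$};
% Z_1 and Z_2
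\draw[line width=2.2pt] (1,0)--(1,2)--(2.1,2);
\draw[line width=2.2pt] (4,0)--(4,2)--(2.9,2);
\node[left] at (1,1.5) {$Z_1$};
\node[right] at (4,1.5) {$Z_2$};
% T_1 and U_1
\draw[very thick,blue,->] (2,3)--(-2.7,3);
\draw[very thick,blue] (0,3)--(0,1);
\draw[very thick,blue,dashed] (2,3)--(2,1.07)--(3.1,1.07);
\node[blue,above] at (0,3) {$T_1$};
% T_2 and U_2
\draw[very thick,red!80!black,->] (3,3)--(8.7,3);
\foreach \i in {5,6,7,8} {\draw[very thick,red!80!black] (\i,3)--(\i,1);}
\draw[very thick,red!80!black,dashed] (3,3)--(3,0.93)--(1.9,0.93);
\node[red!80!black,above] at (6,3) {$T_2$};
\end{tikzpicture}
\caption{A gadget in local coordinates. White circles are singletons. The region $U_j$ is $T_j$ together with the dashed path attached to it. The regions $T_1$ and $T_2$ continue along the arrows and reach row $0$ at $[-14,0]$ and $[14,0]$, respectively.}
\label{fig:gadget}
\end{figure}

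The singletons and the regions $A_j$ partition row $0$ into intervals, and consecutive intervals touch. Every other member of $\RR$ meets one of these intervals. Therefore $\RR$ is connected.

\subsection{Incidences between the regions}

In each statement below, the names $Y_j,A_j,Z_j,T_j,U_j$ and the local coordinates refer to one fixed gadget. For $j\in\{1,2\}$, we write $j'=3-j$.

\begin{observation}\label{obs:meet}
The following hold for $j\in\{1,2\}$.
\begin{enumerate}[label=(\alph*)]
\item\label{it:single} A singleton meets no other member of $\RR$.
\item\label{it:Z} The members of $\RR$ that meet $Z_j$ are $A_j$, $Z_j$ and $U_j$.
\item\label{it:A} The members of $\RR$ that meet $A_2$ are $A_2$ and $Z_2$.
\item\label{it:inside} The pairs of distinct regions of the gadget that meet are exactly
\[
A_1Z_1,\quad Z_1U_1,\quad U_1T_1,\quad U_1U_2,\quad U_2T_2,\quad Z_2U_2,\quad A_2Z_2 .
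\]
\end{enumerate}
\end{observation}

\begin{proof}
Consider row $0$, which is partitioned by the singletons and the regions of type $A$. A region of type $Z$ has one vertex in this row, and it lies in the region of type $A$ with the same gadget and index. A region of type $T$ or $U$ also has one vertex in this row. Its column is divisible by $14$, so it lies in the region $A_1$ of some gadget. This proves~\ref{it:single} and~\ref{it:A}.

Next consider the twelve vertices $[i,h]$ with $1\leq i\leq 4$ and $0\leq h\leq 2$. Their columns are not open, so none of them lies in a region of type $T$ of any gadget. Since different gadgets are placed on different blocks, the members of $\RR$ containing these vertices are as follows.
\[
\begin{array}{c|cccc}
 & i=1 & i=2 & i=3 & i=4\\ \hline
h=2 & Z_1 & Z_1,U_1 & Z_2,U_2 & Z_2\\
h=1 & Z_1 & U_1,U_2 & U_1,U_2 & Z_2\\
h=0 & A_1,Z_1 & Y_1 & Y_2 & A_2,Z_2
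\end{array}
\]
The table includes all vertices of $Z_1$ and $Z_2$, which gives~\ref{it:Z}.

Outside these twelve vertices, $U_j$ coincides with $T_j$, and the only other regions of the gadget that appear are $A_1$ and $A_2$. The regions $T_1$ and $T_2$ use disjoint sets of columns. Their vertices in row $0$ are $[-14,0]$ and $[14,0]$, which lie in neither of the disjoint sets $A_1,A_2$. So the only further pairs that meet are $U_1T_1$ and $U_2T_2$. This proves~\ref{it:inside}.
\end{proof}

\begin{observation}\label{obs:touch}
The following hold for $j\in\{1,2\}$.
\begin{enumerate}[label=(\alph*)]
\item\label{it:nT} Each of $T_j$ and $U_j$ touches at least three singletons.
\item\label{it:nA} The set $\NN[A_j]$ contains $A_j$, $Z_j$, $T_j$ and two singletons.
\item\label{it:nY} The set $\NN[Y_j]$ contains $Y_1$, $Y_2$, $A_j$, $Z_j$ and $U_{j'}$.
\item\label{it:nZ} The set $\NN[Z_j]$ contains $Y_j$, $Z_1$, $Z_2$, $A_j$ and $T_j$.
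\end{enumerate}
\end{observation}

\begin{proof}
For~\ref{it:nT}, use the edges $[i,1][i,0]$, where $i\in\{-8,-7,-6\}$ if $j=1$, and $i\in\{6,7,8\}$ if $j=2$.

For~\ref{it:nA}, the region $A_1$ touches the singletons $\{[-2,0]\}$ and $\{[2,0]\}$, and it touches $T_1$ along $[0,0][0,1]$. The region $A_2$ touches the singletons $\{[3,0]\}$ and $\{[6,0]\}$, and it touches $T_2$ along $[5,0][5,1]$. Also, $A_j$ meets $Z_j$.

For~\ref{it:nY}, the three neighbours of $[2,0]$ are $[3,0]\in Y_2$, $[1,0]\in A_1\cap Z_1$ and $[2,1]\in U_2$. The three neighbours of $[3,0]$ are $[2,0]\in Y_1$, $[4,0]\in A_2\cap Z_2$ and $[3,1]\in U_1$.

For~\ref{it:nZ}, we have seen that $Z_j$ touches $Y_j$ and meets $A_j$. The regions $Z_1$ and $Z_2$ touch along $[2,2][3,2]$. Finally, $Z_1$ touches $T_1$ along $[2,2][2,3]$, and $Z_2$ touches $T_2$ along $[3,2][3,3]$.
\end{proof}

The following lemma lists sets of exits that one cop cannot block.

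\begin{lemma}\label{lem:one-cop}
Let $j\in\{1,2\}$. No member of $\RR$ meets
\begin{enumerate}[label=(\alph*)]
\item\label{it:AZT} all of $A_j$, $Z_j$ and $T_j$, or
\item\label{it:AZU} all of $A_j$, $Z_j$ and $U_{j'}$, or
\item\label{it:AT} both $A_2$ and $T_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Observation~\ref{obs:meet}\ref{it:Z} and~\ref{it:inside}, a member of $\RR$ that meets both $A_j$ and $Z_j$ is equal to $A_j$ or $Z_j$. By Observation~\ref{obs:meet}\ref{it:inside}, neither of these meets $T_j$ or $U_{j'}$. This proves~\ref{it:AZT} and~\ref{it:AZU}. Part~\ref{it:AT} follows in the same way from Observation~\ref{obs:meet}\ref{it:A}.
\end{proof}

\subsection{Three cops do not suffice}

\begin{lemma}\label{lem:evasive}
The family $\RR$ is $3$-evasive.
\end{lemma}

\begin{proof}
Suppose not. Then there are $X\in\RR$ and $\CC\subseteq\RR$ with $|\CC|\leq 3$ such that every member of $\NN[X]$ meets a member of $\CC$. Observation~\ref{obs:meet}\ref{it:single} gives the following.

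\medskip\noindent\textbf{($*$)} Every singleton in $\NN[X]$ belongs to $\CC$, and it meets no other member of $\NN[X]$.

\medskip\noindent We distinguish five cases, which cover all members of $\RR$.

\smallskip\noindent\emph{Case 1: $X=T_j$ or $X=U_j$ in some gadget.}
By Observation~\ref{obs:touch}\ref{it:nT} and ($*$), the set $\CC$ consists of three singletons. None of them meets $X$, although $X\in\NN[X]$. This is a contradiction.

\smallskip\noindent\emph{Case 2: $X=\{(i,0)\}$ with $i\equiv 6,7,8\pmod{14}$.}
As $8\equiv-6\pmod{14}$, we can choose a gadget in whose coordinates $X$ is $\{[6,0]\}$ or $\{[7,0]\}$. In both cases $X$ touches $T_2$. If $X=\{[7,0]\}$, then by ($*$) the set $\CC$ consists of $\{[6,0]\}$, $\{[7,0]\}$ and $\{[8,0]\}$, and none of these meets $T_2$. So $X=\{[6,0]\}$, and $X$ also touches $A_2$. By ($*$), the set $\CC$ contains $\{[6,0]\}$ and $\{[7,0]\}$, and it has a third member that meets both $A_2$ and $T_2$. This contradicts Lemma~\ref{lem:one-cop}\ref{it:AT}.

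\smallskip\noindent\emph{Case 3: $X=A_j$ in some gadget.}
By Observation~\ref{obs:touch}\ref{it:nA} and ($*$), the set $\CC$ consists of two singletons and a region that meets $A_j$, $Z_j$ and $T_j$. This contradicts Lemma~\ref{lem:one-cop}\ref{it:AZT}.

\smallskip\noindent\emph{Case 4: $X=Y_j$ in some gadget.}
By Observation~\ref{obs:touch}\ref{it:nY} and ($*$), the set $\CC$ consists of $Y_1$, $Y_2$ and a region that meets $A_j$, $Z_j$ and $U_{j'}$. This contradicts Lemma~\ref{lem:one-cop}\ref{it:AZU}.

\smallskip\noindent\emph{Case 5: $X=Z_j$ in some gadget.}
By Observation~\ref{obs:touch}\ref{it:nZ}, each of $Y_j$, $Z_j$ and $Z_{j'}$ meets a member of $\CC$. By ($*$) and Observation~\ref{obs:meet}\ref{it:Z}, the set $\CC$ therefore contains $Y_j$, a region $P\in\{A_j,Z_j,U_j\}$ and a region $Q\in\{A_{j'},Z_{j'},U_{j'}\}$. These three regions are distinct, so $\CC=\{Y_j,P,Q\}$. The regions $A_j$, $Z_j$ and $T_j$ belong to $\NN[X]$, and by Observation~\ref{obs:meet}\ref{it:inside} none of them meets $Y_j$ or $Q$. So $P$ meets all three, which contradicts Lemma~\ref{lem:one-cop}\ref{it:AZT}.
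\end{proof}

Since $\RR$ is connected, Lemma~\ref{lem:evasive} proves Theorem~\ref{thm:family}.

\medskip\noindent\textbf{Proof of Theorem~\ref{thm:main}:}
Theorems~\ref{thm:transfer} and~\ref{thm:family} give infinitely many connected outerstring graphs with cop number at least $4$. By Proposition~\ref{prp:upper}, no connected outerstring graph has a larger cop number.\qed

\section{Conclusion}\label{sec:conclusion}

We have shown that the maximum cop number of outerstring graphs is four. By Lemma~\ref{lem:escape}, the robber on our graphs escapes three cops even if, in addition to their usual moves, they may jump to any vertex other than his own.

We made no attempt to keep the graphs small, and it would be interesting to know the least order of a connected outerstring graph with cop number four. Our examples contain large cliques, and in our representations two curves may intersect many times. Do three cops suffice on triangle-free outerstring graphs? Do they suffice on outerstring graphs with a representation in which any two curves intersect at most once, or on intersection graphs of grounded segments?

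\begin{thebibliography}{99}

\bibitem{AF84}
M.~Aigner and M.~Fromme.
\newblock A game of cops and robbers.
\newblock {\em Discrete Applied Mathematics}, 8(1):1--12, 1984.

\bibitem{BDFM12}
A.~Beveridge, A.~Dudek, A.~Frieze, and T.~M\"uller.
\newblock Cops and robbers on geometric graphs.
\newblock {\em Combinatorics, Probability and Computing}, 21(6):816--834, 2012.

\bibitem{BHT21}
P.~Bradshaw, S.~A. Hosseini, and J.~Turcotte.
\newblock Cops and robbers on directed and undirected abelian {C}ayley graphs.
\newblock {\em European Journal of Combinatorics}, 97:103383, 2021.

\bibitem{DG25}
S.~Das and H.~Gahlawat.
\newblock On the cop number of string graphs.
\newblock {\em The Electronic Journal of Combinatorics}, 32(4):P4.8, 2025.

\bibitem{DKL24}
S.~Durocher, M.~Kryven, and M.~L\"offler.
\newblock String graph with cop number 4.
\newblock In {\em 32nd International Symposium on Graph Drawing and Network Visualization (GD 2024)}, volume 320 of {\em LIPIcs}, pages 53:1--53:3, 2024.

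\bibitem{ET41}
P.~Erd\H{o}s and P.~Tur\'an.
\newblock On a problem of {S}idon in additive number theory, and on some related problems.
\newblock {\em Journal of the London Mathematical Society}, 16:212--215, 1941.

\bibitem{GGJKK18}
T.~Gaven\v{c}iak, P.~Gordinowicz, V.~Jel\'inek, P.~Klav\'ik, and J.~Kratochv\'il.
\newblock Cops and robbers on intersection graphs.
\newblock {\em European Journal of Combinatorics}, 72:45--69, 2018. arXiv:1607.08058.

\bibitem{JU17}
S.~Janson and A.~J. Uzzell.
\newblock On string graph limits and the structure of a typical string graph.
\newblock {\em Journal of Graph Theory}, 84(4):386--407, 2017.

\bibitem{K91}
J.~Kratochv\'il.
\newblock String graphs. {I}. {T}he number of critical nonstring graphs is infinite.
\newblock {\em Journal of Combinatorial Theory, Series B}, 52(1):53--66, 1991.

\bibitem{L17}
J.~R. Lee.
\newblock Separators in region intersection graphs.
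\newblock In {\em 8th Innovations in Theoretical Computer Science Conference (ITCS 2017)}, volume 67 of {\em LIPIcs}, pages 1:1--1:8, 2017.

\bibitem{NW83}
R.~Nowakowski and P.~Winkler.
\newblock Vertex-to-vertex pursuit in a graph.
\newblock {\em Discrete Mathematics}, 43:235--239, 1983.

\bibitem{PRY20}
J.~Pach, B.~Reed, and Y.~Yuditsky.
\newblock Almost all string graphs are intersection graphs of plane convex sets.
\newblock {\em Discrete \& Computational Geometry}, 63:888--917, 2020.

\bibitem{PT06}
J.~Pach and G.~T\'oth.
\newblock How many ways can one draw a graph?
\newblock {\em Combinatorica}, 26(5):559--576, 2006.

\bibitem{Q83}
A.~Quilliot.
\newblock {\em Probl\`emes de jeux, de point fixe, de connectivit\'e et de repr\'esentation sur des graphes, des ensembles ordonn\'es et des hypergraphes}.
\newblock Th\`ese d'\'Etat, Universit\'e de Paris VI, 1983.

\end{thebibliography}

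\end{document}
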